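\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\begin{document}

\title{ADHM Correspondence for Vortices as Instantons in $R^{2}\times Z_{2}$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the instantons in $R^2\times Z_2$ space, which are the BPS vortices of the $U(N)\times U(N)$ Yang-Mills-Higgs model in $R^2$, are classified by purely algebraic data. Gauge classes of finite-energy solutions with vortex number $k$ correspond one-to-one to unitary classes of $k\times k$ matrices $Z$ that satisfy $\|[Z,Z^\dagger]\|\le 1/2$ and a rank condition written with the $Z_2$ coordinates. The correspondence extends to any ratio of the two gauge couplings. From it we obtain the exact Wilson loop at infinity, and we find that irreducible vortices exist precisely when $N\le k$. We also decide, on the plane, the conjecture of Manton and Sakai on the coupled master equations.
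\end{abstract}

\section{Introduction}

For some topological solitons, all solutions of the field equations can be labelled by finite-dimensional data. Instantons in $R^4$ are labelled by the ADHM (Atiyah-Drinfeld-Hitchin-Manin) matrices \cite{ADHM}, and Abelian vortices in $R^2$ by their positions \cite{JT}. Vortices of the $U(N)$ Yang-Mills-Higgs (YMH) model are described by the half-ADHM data \cite{HT}, or by a moduli matrix and its master equation \cite{Eto}. This description was proved, for a large class of models, by Venugopalan and Woodward \cite{VW}. Their theorem requires that the gauge group be broken to a finite group in the vacuum.

Otsu, Sato, Ikemori and Kitakado \cite{IKOS,OSIK} showed that the self-dual equation in the noncommutative space $R^2\times Z_2$ is the BPS equation of a $U(N)\times U(N)$ YMH model. In ref.~\cite{OSIK} they introduced coordinates for $Z_2$, reduced the BPS equation to two coupled master equations, and proposed to look for ADHM equations. They left this problem open, and remarked that such equations might fail to be purely algebraic. Manton and Sakai \cite{MS} obtained the same system from $R^2\times S^2$. They conjectured that its master equations have exactly one solution for each moduli matrix.

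In this model a gauge group $U(N)$ is unbroken, so ref.~\cite{VW} does not apply, and a vortex can carry a continuously varying Aharonov-Bohm holonomy. Such a holonomy was found perturbatively in a related model in ref.~\cite{EKNOV}. On compact surfaces, solvability of the equations is governed by the stability of holomorphic triples \cite{BG,AG}, also in the presence of parabolic points \cite{BiG}. For spaces of infinite volume, Mochizuki \cite{Moc} constructed Hermitian-Einstein metrics from analytically stable background metrics. To our knowledge, neither a classification of the finite-energy solutions on the plane nor a matrix description of them has been given.

In this paper we give both. We show that every solution is labelled by a single $k\times k$ matrix, unique up to unitary conjugation, and we determine exactly which matrices occur. The proof passes through moduli matrices supplemented by growth exponents at infinity.

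Section 2 contains the notation and the asymptotic properties of the solutions. In section 3, we define the ADHM data and state the correspondence. In section 4, we relate these data to moduli matrices. In section 5, we solve the master equations and complete the proof. Section 6 gives applications, and section 7 a summary and discussion.

\section{Some properties of finite-energy solutions}

In this section, we fix the notation and derive the behaviour of the fields at infinity from finiteness of the energy alone.

We put $z=(x_1+ix_2)/\sqrt2$, $\Box=\partial_z\partial_{\bar z}=\frac12(\partial_1^2+\partial_2^2)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For a matrix $A$, $|A|^2=\Tr A^\dagger A$, and $\|A\|$ is the operator norm. The gauge fields $L_\mu,R_\mu$ are unitary connections on Hermitian bundles $E_L,E_R$ of rank $N$. The Higgs field is a map $H:E_R\to E_L$, with $D_\mu H=\partial_\mu H+L_\mu H-HR_\mu$. The magnetic fields are $B=iF_{12}=[D_z,D_{\bar z}]$. In suitable units the energy is
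\begin{equation}
E=\int d^2x\left(\frac{|B_L|^2}{4t}+\frac{|B_R|^2}{4(1-t)}+|D_1H|^2+|D_2H|^2+|1-HH^\dagger|^2\right),
\end{equation}
where $t=g_L^2/(g_L^2+g_R^2)\in(0,1)$, and the BPS equations are
\begin{equation}
D_{\bar z}H=0,\qquad B_L=2t(1-HH^\dagger),\qquad B_R=-2(1-t)(1-H^\dagger H).\label{bps}
\end{equation}
For $t=\frac12$ these are the self-dual equations in $R^2\times Z_2$ \cite{OSIK}.

By a \emph{vortex} we mean a smooth solution of (\ref{bps}) with $E<\infty$. It is \emph{irreducible} if it is not a direct sum of solutions of lower rank. The parallel endomorphisms that commute with $H$ and $H^\dagger$ form a finite-dimensional $*$-algebra. Hence every vortex is a sum of irreducible ones, uniquely up to order and gauge equivalence.

First, we show that $H$ becomes unitary at infinity. With $M=HH^\dagger$ and $Y=D_zH$, equations (\ref{bps}) give
\begin{equation}
D_{\bar z}Y=-2(1-M)H,\qquad \tfrac12(D_1^2+D_2^2)M=YY^\dagger+2M(M-1).\label{boch}
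\end{equation}
Thus $\Box\Tr M\ge-2\Tr M$. The integrals of $\Tr M$ over unit discs are bounded because $E<\infty$, so $H$ is bounded by the mean value inequality. Differentiating the first identity in (\ref{boch}), we then get $|(D_1^2+D_2^2)Y|\le C|Y|$. Hence $\Box|Y|^2\ge-C|Y|^2$, and $Y$ is bounded for the same reason. Now $|1-M|$ is Lipschitz and square integrable, so $M\to1$ at infinity.

It follows that the holomorphic section $\det H$ has finitely many zeros $z_1,\dots,z_k$, counted with multiplicity, and
\begin{equation}
\Box\log\det M=-2\Tr(1-M)+2\pi\sum_j\delta_{z_j}.\label{det}
\end{equation}
By Taubes' theorem \cite{JT} there is an Abelian vortex $\phi$ with the same zeros. It obeys $\Box\log|\phi|^2=-2(1-|\phi|^2)+2\pi\sum\delta_{z_j}$ and $0\le1-|\phi|^2\le Ce^{-\epsilon|z|}$. We claim that
\begin{equation}
|\phi|^2\,\mathbf 1_N\le HH^\dagger\le \mathbf 1_N.\label{bound}
\end{equation}
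Suppose that the largest eigenvalue of $M$ had a maximum $\lambda>1$ at some point. Transport a unit eigenvector $\xi$ parallel along the rays from that point. Then $\langle\xi,M\xi\rangle$ has a maximum there, while (\ref{boch}) gives $\Box\langle\xi,M\xi\rangle\ge2\lambda(\lambda-1)>0$. So $M\le1$, and therefore $\Tr(1-M)\ge1-\det M$. The smooth function $\omega=\log(|\phi|^2/\det M)$ then satisfies $\Box\omega\ge2(|\phi|^2-\det M)$. It is subharmonic where it is positive and it vanishes at infinity, so $\omega\le0$. Since every eigenvalue of $M$ is at least $\det M$, we obtain (\ref{bound}).

The same proof gives (\ref{bound}) for a solution on a closed disc whose Higgs field is unitary on the boundary. Note that $\phi$ does not depend on $t$. Conversely, a solution on the plane that obeys (\ref{bound}) has finite energy. Indeed, integrating the trace of the second identity in (\ref{boch}) against cutoff functions bounds $\int|Y|^2$.

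We shall use the following form of Gauss' law. If $\Box\psi$ is bounded below by an integrable function, then
\begin{equation}
\psi=-2c\log|z|+O(1)\ \text{ at infinity}\quad\Longrightarrow\quad\int\Box\psi\,d^2x=-2\pi c.\label{gauss}
\end{equation}
The reason is that the integral over a large disc of radius $r$ is $\pi r\,d\bar\psi/dr$, where $\bar\psi$ is the circular average, and this has a limit in $(-\infty,\infty]$. Applied to (\ref{det}), it shows that $k$ is the vortex number $\frac1{2\pi}\int\Tr(B_L-B_R)$. If $k=0$, then $M=1$ and $Y=0$, and the solution is a sum of $N$ rank one vacua.

Next, we construct a holomorphic frame with controlled growth. This is a simple case of the parabolic extension of a bundle \cite{Sim}. The curvature decays exponentially by (\ref{bound}). In the gauge $L_r=0$ on $|z|\ge1$, the angular component $L_\varphi$ therefore converges exponentially as $r\to\infty$. After a gauge transformation depending only on $\varphi$, we have a unitary frame $u_1,\dots,u_N$ in which
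\begin{equation}
L=-i\diag(\alpha_1,\dots,\alpha_N)\,d\varphi+O(e^{-\epsilon'|z|}),\qquad0\le\alpha_j<1.
\end{equation}
In the frame $|z|^{-\alpha_j}u_j$ and the coordinate $\zeta=1/z$, we have $D_{\bar\zeta}=\partial_{\bar\zeta}+b$ with $b$ bounded. Iterating the Cauchy transform near $\zeta=0$ solves $\partial_{\bar\zeta}g+bg=0$ with $g=1+O(|\zeta|^\gamma)$ for any $\gamma<1$. Since $|\alpha_i-\alpha_j|<1$, this gives a holomorphic frame $|z|^{-\alpha_j}(u_j+o(1))$.

This frame extends $E_L$ to $\C P^1$, and ordering it by decreasing $\alpha_j$ defines a flag in the fibre at infinity. Any other local frame adapted to the flag has the same growth, again because $|\alpha_i-\alpha_j|<1$. By Grothendieck's theorem the extended bundle is $\bigoplus\mathcal O(m_j)$. Its automorphisms act on the fibre at infinity through a group containing the triangular matrices. By the Bruhat decomposition, the splitting can thus be chosen adapted to the flag.

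As a result, $E_L$ has a holomorphic frame $e_1,\dots,e_N$ on the whole plane such that, with $a_j=m_j+\alpha_j$,
\begin{equation}
C^{-1}\sum_j|c_j|^2\langle z\rangle^{-2a_j}\le\Big|\sum_jc_je_j\Big|^2\le C\sum_j|c_j|^2\langle z\rangle^{-2a_j}\qquad(c_j\in\C).\label{frame}
\end{equation}
The same construction applies to $E_R$. The Wilson loop of $L$ at infinity is, up to conjugation,
\begin{equation}
W=\diag(e^{2\pi ia_1},\dots,e^{2\pi ia_N}).\label{wilson}
\end{equation}

\section{ADHM data in $R^2\times Z_2$ space}

In this section, we state the correspondence and then express the ADHM conditions as a stability condition.

We use the $Z_2$ coordinates $w=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\bar w=w^\dagger$ of ref.~\cite{OSIK}. For a complex $k\times k$ matrix $Z$, we define $P=t-[Z,Z^\dagger]$ and
\begin{equation}
\nabla=P\otimes w\bar w+(1-P)\otimes\bar ww+(Z-z)\otimes w=\begin{pmatrix}P&Z-z\\0&1-P\end{pmatrix}.
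\end{equation}
Its rank is independent of $z$. It equals $k+\nu(Z)$, where
\begin{equation}
\nu(Z)=\dim\big(\operatorname{im}P+Z\ker(1-P)\big)-\dim\ker(1-P).\label{nu}
\end{equation}
Our ADHM conditions are
\begin{equation}
0\le P\le1,\qquad\rank\nabla\le k+N.\label{adhm}
\end{equation}
For the instantons, $t=\frac12$, the first condition is $\|[Z,Z^\dagger]\|\le\frac12$, and
\[
\nabla=\tfrac12-[Z,Z^\dagger]\otimes[w,\bar w]+(Z-z)\otimes w.
\]
We call $Z$ irreducible if no proper nonzero subspace is invariant under both $Z$ and $Z^\dagger$. We shall prove the following.

\medskip\noindent\textbf{Theorem.} \textit{Let $0<t<1$ and $N,k\ge1$. The gauge classes of vortices of rank $N$ and vortex number $k$ are in one-to-one correspondence with the solutions $Z$ of (\ref{adhm}) modulo conjugation by $U(k)$. Under this correspondence:}
\begin{itemize}
\item[(a)] \textit{The zeros of $\det H$ are the eigenvalues of $Z$. More precisely, the cokernel of $H$ is $\C^k$, with $z$ acting as $Z$.}
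\item[(b)] \textit{$W$ and $e^{2\pi iP}$ have the same eigenvalues different from $1$, with the same multiplicities.}
\item[(c)] \textit{The vortex is the sum of $N-\nu(Z)$ vacua and of one irreducible vortex of rank $\nu(Z_i)$ for each irreducible block $Z_i$ of $Z$.}
\end{itemize}

We begin with the matrix side. By a \emph{flagged operator} we mean an operator $Z$ on $V=\C^k$, together with an increasing, right-continuous family of subspaces $V_s$, $-1\le s<0$. The weight of a subspace $V'$ is
\begin{equation}
\wt(V')=\int_{-1}^0\dim(V'\cap V_s)\,ds.
\end{equation}
The flagged operator is \emph{stable} if $\wt(V)=tk$ and $\wt(V')<t\dim V'$ for every $Z$-invariant $V'\ne0,V$.

Let $\pi_s$ be the orthogonal projection onto $V_s$. Flags correspond one-to-one to Hermitian matrices $0\le P\le1$ through $P=\int_{-1}^0\pi_s\,ds$. Here $V_s$ is the sum of the eigenspaces of $P$ with eigenvalue at least $-s$. So the first condition in (\ref{adhm}) says that there is a flag with
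\begin{equation}
[Z,Z^\dagger]+\int_{-1}^0\pi_s\,ds=t.\label{moment}
\end{equation}
Suppose that (\ref{moment}) holds, and let $\pi$ project orthogonally onto a $Z$-invariant $V'$. Since $\dim(V'\cap V_s)\le\Tr\pi\pi_s$,
\begin{equation}
\wt(V')\le\Tr\pi P=t\dim V'-|\pi Z(1-\pi)|^2.
\end{equation}
If $\pi$ commutes with $Z$, it commutes with $P$, and then $\wt(V')=t\dim V'$. Hence $Z$ is irreducible exactly when its flagged operator is stable.

For the converse we use the method of Kempf and Ness \cite{KN}. Take a stable flagged operator, let $\omega_s$ be the exterior product of a basis of $V_s$, and consider
\begin{equation}
\Phi(g)=|gZg^{-1}|^2+\int_{-1}^0\log|g\omega_s|^2ds,\qquad g\in SL(k,\C).
\end{equation}
For a traceless Hermitian $\xi$, both terms of $\Phi(e^{\tau\xi})$ are convex in $\tau$. The derivative at $\tau=0$ is $2\Tr\xi([Z,Z^\dagger]+\int\pi_sds)$. As $\wt(V)=tk$, a point $g$ is critical exactly when $(gZg^{-1},gV_s)$ solves (\ref{moment}).

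Let $\xi\ne0$ have eigenvalues $\xi_1<\dots<\xi_m$, and let $U_j$ be the sum of the first $j$ eigenspaces. If some $U_j$ is not $Z$-invariant, the first term grows exponentially as $\tau\to+\infty$. Otherwise it is bounded, and the second term has the asymptotic slope
\begin{equation}
2\sum_{j<m}(\xi_{j+1}-\xi_j)\big(t\dim U_j-\wt(U_j)\big)>0.
\end{equation}
So $\Phi\to\infty$ along every ray. By convexity and compactness of the set of directions, $\Phi$ has a minimum, which gives a solution of (\ref{moment}).

Finally, let two solutions be related by $g=ue^\xi$ with $u$ unitary. Then $\Phi(e^{\tau\xi})$ is critical at $\tau=0$ and $\tau=1$, so both convex terms are affine between these points. For the first term this forces $[\xi,Z]=0$, and the two matrices are conjugate by $u$. We have shown:

\medskip\noindent(I) \textit{Unitary classes of irreducible $Z$ with $0\le P\le1$ correspond one-to-one to isomorphism classes of stable flagged operators.}

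\section{Moduli matrices and ADHM data}

In this section, we supplement the moduli matrix by exponents, and show that the stable objects so obtained are equivalent to stable flagged operators. The linear algebra is a weighted version of the minimal bases and normal forms of control theory \cite{control}.

A \emph{pair} $(\cL,\cR)$ of rank $N$ is given by real exponents $a_1,\dots,a_N$ and a polynomial $N\times N$ matrix $H_0(z)$ with $\det H_0\not\equiv0$. Here $\cL=\bigoplus\C[z]e_j$ carries the order function
\begin{equation}
\ord\Big(\sum_jc_j(z)e_j\Big)=\max_j(\deg c_j-a_j),\label{ord}
\end{equation}
and $\cR\subset\cL$ is generated by the columns of $H_0$. We write $\ev:\cL\to V=\cL/\cR$ for the quotient map, and $k=\dim V=\deg\det H_0$. A \emph{morphism} of pairs is a $\C[z]$-linear map $\cL\to\tilde\cL$ that sends $\cR$ into $\tilde\cR$ and does not increase the order.

Every submodule $\cL'$ has a basis $e'_1,\dots,e'_n$ in which the order again takes the form (\ref{ord}), with some exponents $a'_j$. Indeed, the leading terms of its elements span a graded submodule of a graded free module. This submodule has a homogeneous basis, and elements of $\cL'$ with these leading terms generate $\cL'$, by induction on the order. Their leading coefficients form a matrix of rank $n$. In a metric obeying (\ref{frame}) we therefore have, at infinity,
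\begin{equation}
\log|e'_1\wedge\dots\wedge e'_n|^2=-2\deg\cL'\,\log|z|+O(1),\qquad\deg\cL'\equiv\sum_ja'_j.\label{wedge}
\end{equation}
Let $\cL'_s$ be the space of elements of $\cL'$ of order at most $s$. Counting monomials gives
\begin{equation}
\int_{s-1}^s\dim\cL'_\sigma\,d\sigma=\sum_j\max(0,s+a'_j),\label{count}
\end{equation}
which is $ns+\deg\cL'$ for large $s$. In particular $\deg\cL'-\deg(\cL'\cap\cR)=\dim\ev(\cL')$. Following the stability of triples \cite{BG,AG,BiG}, we put
\begin{equation}
\chi(\cL')=(1-t)\deg\cL'+t\deg(\cL'\cap\cR)=\deg\cL'-t\dim\ev(\cL').
\end{equation}
The pair is \emph{stable} if $\chi(\cL)=0$ and $\chi(\cL')<0$ for all $\cL'\ne0,\cL$. Enlarging $\cL'$ at fixed rank strictly increases $\chi$. So it suffices to test the saturated submodules, that is, those with $\cL/\cL'$ free.

We first note a form of Schur's lemma. Let $f$ be a nonzero morphism between stable pairs, with kernel $K$ and image $I$. We have $\dim\cL_s\le\dim K_s+\dim I_s$, and similarly for $\cR$, $K\cap\cR$ and $I\cap\tilde\cR$. By (\ref{count}), $0=\chi(\cL)\le\chi(K)+\chi(I)$. Stability forces $K=0$, $I=\tilde\cL$, and equality in both dimension counts for large $s$. Thus $f(\cR)=\tilde\cR$, and $f$ preserves large orders. Multiplying by powers of $z$, we see that it preserves all orders. Hence:

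\medskip\noindent(II) \textit{A nonzero morphism between stable pairs is an isomorphism.}\medskip

Now we attach a flagged operator to a pair. We take $Z$ to be multiplication by $z$ on $V$, and $V_s=\ev(\cL_s)$. Let us call the pair \emph{reduced} if all $a_j>0$ and $\ev$ is injective on $\cL_0$.

A stable pair with $k\ge1$ is reduced. If $0\ne r\in\cR$ had order at most $0$, then $\chi(\C[z]r)\ge0$. This would give $\C[z]r=\cL$ and $k=0$. For $N\ge2$, the submodule generated by the $e_i$ with $i\ne j$ has $\chi\ge-a_j$, so $a_j>0$. For $N=1$ we have $a_1=tk>0$.

A reduced pair is stable exactly when its flagged operator is stable. To see this, note first that $\deg\cL=\wt(V)$ by (\ref{count}). Suppose that the operator is stable. For a submodule $\cL'$ with $V'=\ev(\cL')$,
\begin{equation}
\deg\cL'\le\int_{-1}^0\dim\cL'_s\,ds\le\wt(V')\le t\dim V'.
\end{equation}
Equality throughout requires $V'=0$ or $V'=V$. In the first case $\cL'\subset\cR$ has only negative exponents, so $\cL'=0$. In the second case $\cL'_s=\cL_s$ for $s$ just below $0$, so $\cL'$ contains all the $e_j$.

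Conversely, suppose that the pair is stable, and let $V'\ne0,V$ be invariant. Take a basis of the form (\ref{ord}) for $\ev^{-1}(V')$, and let $\cL'$ be generated by its members with positive exponent. Then $\deg\cL'=\wt(V')$ by (\ref{count}). If $\cL'=0$, this is less than $t\dim V'$. Otherwise $\wt(V')-t\dim V'\le\chi(\cL')<0$.

Next, a reduced pair is determined by its flagged operator. Write $V_{s-}=\bigcup_{\sigma<s}V_\sigma$. The map $\ev$ identifies $\cL_s$ with $V_s$ for all $s\le0$, and
\begin{equation}
V_0=V_{0-}+ZV_{-1},\qquad V_s=\{v\in V_{-1}:Zv\in V_{s+1}\}\quad(s<-1).\label{extend}
\end{equation}
An isomorphism of flagged operators thus induces an order-preserving map $\cL_0\to\tilde\cL_0$. Its values on the $e_j$ define a morphism of pairs, and the inverse isomorphism defines the inverse morphism.

Finally, we construct the pair from a stable flagged operator. We define $V_s$ for $s=0$ and $s<-1$ by (\ref{extend}), which gives an increasing family. The intersection of all the $V_s$ is an invariant subspace whose weight equals its dimension, so it is zero. By (\ref{extend}), for $s\le0$ the operator $Z$ induces injections
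\begin{equation}
V_{s-1}/V_{(s-1)-}\longrightarrow V_s/V_{s-},
\end{equation}
and the one with $s=0$ is onto. For each $s<0$ we choose vectors in $V_s$ that represent a basis of the cokernel, and give them the exponent $-s$. Let $\psi_1,\dots,\psi_N$ be all these vectors, with exponents $a_j>0$. Then, for each $s\le0$, the vectors $Z^m\psi_j$ with $m\ge0$ and $m-a_j\le s$ form a basis of $V_s$. We put
\begin{equation}
\ev\Big(\sum_jc_j(z)e_j\Big)=\sum_jc_j(Z)\psi_j,\qquad\cR=\ker\ev.\label{ev}
\end{equation}
The image of $\ev$ is invariant and has weight $tk$, so it is $V$. This is a reduced pair with the given flagged operator. With $\Psi=(\psi_1,\dots,\psi_N)$, its moduli matrix solves the half-ADHM equation $\Psi H_0(z)=(z-Z)J(z)$ for a polynomial matrix $J$.

The basis $Z^m\psi_j$ also shows that $N=\dim V_0-\dim V_{-1}$. It shows further that the jumps of $V_s$ in $-1<s<0$ lie at minus the nonzero fractional parts of the $a_j$. Together with (I) and (\ref{nu}), this gives:

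\medskip\noindent(III) \textit{Isomorphism classes of stable pairs with $k\ge1$ correspond one-to-one to unitary classes of irreducible $Z$ with $0\le P\le1$. The rank of the pair is $\nu(Z)$, and the nonzero fractional parts of its exponents are the eigenvalues of $P$ in $(0,1)$.}

\section{BPS, master and ADHM equations}

In this section, we show that irreducible vortices are equivalent to stable pairs. We prove stability first, then uniqueness, and then existence.

Given a vortex, let $\cL$ be the module of holomorphic sections of $E_L$ of polynomial growth, with the growth exponent as order. By (\ref{frame}) it has the form (\ref{ord}). Let $\cR$ be the corresponding module for $E_R$, embedded in $\cL$ by $H$. The embedding preserves orders, since $H$ is unitary at infinity. In the frames (\ref{frame}), $H$ is a polynomial matrix $H_0$, and $\dim\cL/\cR$ is the vortex number.

A saturated $\cL'$ spans a holomorphic subbundle of $E_L$, and $\cL'\cap\cR$ spans one of $E_R$ of the same rank. The orthogonal projections onto them satisfy $\Pi_LH\Pi_R=H\Pi_R$. The curvature formula for a subbundle reads
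\[
\Box\log|e'_1\wedge\dots\wedge e'_n|^2=-\Tr\Pi_LB_L+|D_{\bar z}\Pi_L|^2,
\]
and similarly for $E_R$. From (\ref{gauss}), (\ref{wedge}) and (\ref{bps}) we obtain
\begin{equation}
2\pi\chi(\cL')=-\int\Big((1-t)|D_{\bar z}\Pi_L|^2+t|D_{\bar z}\Pi_R|^2+2t(1-t)|\Pi_LH(1-\Pi_R)|^2\Big)d^2x.
\end{equation}
Thus $\chi(\cL')\le0$, with equality exactly when the projections split the vortex. So the pair of an irreducible vortex is stable.

Next, suppose that two vortices, with Higgs fields $H$ and $\tilde H$, have isomorphic pairs. By (\ref{frame}) the isomorphism gives bounded holomorphic bundle isomorphisms $f_L,f_R$ with $f_LH=\tilde Hf_R$. Equations (\ref{bps}) give
\begin{align*}
\Box|f_L|^2&=|D_zf_L|^2+2t\big(|\tilde H^\dagger f_L|^2-|f_LH|^2\big),\\
\Box|f_R|^2&=|D_zf_R|^2+2(1-t)\big(|f_RH^\dagger|^2-|\tilde Hf_R|^2\big).
\end{align*}
The inner product of $\tilde H^\dagger f_L$ and $f_RH^\dagger$ is $|f_LH|^2=|\tilde Hf_R|^2$. Therefore
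\begin{align}
\Box\big((1-t)|f_L|^2+t|f_R|^2\big)&=(1-t)|D_zf_L|^2+t|D_zf_R|^2\nonumber\\
&\quad+2t(1-t)|\tilde H^\dagger f_L-f_RH^\dagger|^2.
\end{align}
A bounded subharmonic function on the plane is constant. Hence $f=(f_L,f_R)$ is parallel and intertwines both the Higgs fields and their adjoints. Its unitary part $f(f^\dagger f)^{-1/2}$ is a gauge equivalence.

We now turn to existence. Let a stable pair $(a_j,H_0)$ of rank $N$ be given. As in ref.~\cite{OSIK}, we write $H=S^{-1}H_0T$, $L_{\bar z}=S^{-1}\partial_{\bar z}S$, $R_{\bar z}=T^{-1}\partial_{\bar z}T$, $\Omega_S=SS^\dagger$ and $\Omega_T=TT^\dagger$. Then (\ref{bps}) becomes the master equations
\begin{align}
\partial_z(\Omega_S^{-1}\partial_{\bar z}\Omega_S)&=2t\,(1-\Omega_S^{-1}H_0\Omega_TH_0^\dagger),\nonumber\\
\partial_z(\Omega_T^{-1}\partial_{\bar z}\Omega_T)&=-2(1-t)(1-H_0^\dagger\Omega_S^{-1}H_0\Omega_T)\label{master}
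\end{align}
for the metrics $h_L=\Omega_S^{-1}$ and $h_R=\Omega_T^{-1}$ on two trivial holomorphic bundles. As a background we take $h_L^0=\diag(\langle z\rangle^{-2a_j})$, and any smooth metric $h_R^0$ that equals $H_0^\dagger h_L^0H_0$ outside a large disc. The background has curvature $O(\langle z\rangle^{-4})$, and its Higgs field is unitary outside that disc.

Following ref.~\cite{Moc}, we exhaust the plane by Dirichlet problems. We use Donaldson's theorem \cite{Don92}: \textit{a holomorphic vector bundle over a compact connected K\"ahler manifold with nonempty smooth boundary has a unique Hermitian metric with $\Lambda F=0$ and given smooth boundary values.} Here $\Lambda$ is contraction with the K\"ahler form. We apply it by the dimensional reduction of refs.~\cite{BG,AG}.

Let $t=n/(m+n)$ be rational for the moment. On the Grassmannian of $m$-planes in $\C^{m+n}$, let $\cS$ and $\cQ$ be the tautological subbundle and quotient bundle. Let $\eta$ be the invariant $(0,1)$-form that defines the extension $0\to\cS\to\C^{m+n}\to\cQ\to0$. We scale the invariant K\"ahler metric so that $i\Lambda F_\cS=-2t$ and $i\Lambda F_\cQ=2(1-t)$. On the product of a disc with the Grassmannian, we consider the holomorphic bundle
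\begin{equation}
(E_L\otimes\cS)\oplus(E_R\otimes\cQ),\qquad\bar\partial=\begin{pmatrix}\bar\partial&H_0\otimes\eta\\0&\bar\partial\end{pmatrix},
\end{equation}
with the boundary metric defined by $h_L^0,h_R^0$. Donaldson's metric is $U(m+n)$-invariant by uniqueness. The isotropy group acts on $\cS$ and $\cQ$ by inequivalent irreducible representations, so the metric comes from metrics $h_L,h_R$ on the disc. Since $\C^{m+n}$ is flat, the diagonal blocks of the curvature are
\[
F^L+(1-HH^\dagger)\otimes F_\cS,\qquad F^R+(1-H^\dagger H)\otimes F_\cQ.
\]
Thus $\Lambda F=0$ gives (\ref{bps}).

For an arbitrary $t$, we choose rational $t_j\to t$ and radii $r_j\to\infty$. Let $h^j=(h_L^j,h_R^j)$ be the solution with coupling $t_j$ on $|z|\le r_j$ that equals the background on the boundary. These solutions all obey (\ref{bound}) with the same $\phi$. Their curvatures are therefore bounded by $Ce^{-\epsilon|z|}$, uniformly in $j$. By Uhlenbeck's theorem \cite{Uhl}, connections with uniformly bounded curvature are locally bounded in $W^{1,p}$ in suitable Coulomb gauges, and in these gauges (\ref{bps}) is elliptic. So a subsequence converges smoothly on compact sets, after gauge transformations. The limit obeys (\ref{bps}) and (\ref{bound}), and is a vortex of rank $N$.

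It remains to identify its pair. For this we adapt an idea from Donaldson's proof of the Narasimhan-Seshadri theorem \cite{Don83}. Regard the identity of $E_L\oplus E_R$ as a map from the metric $h^0$ to the metric $h^j$, or in the opposite direction. At least one of these two maps has norm at least $1$ at $z=0$. We call it $f_j$, and pass to a subsequence on which the direction is fixed. Since $f_j$ is a holomorphic section of a bundle with curvature $O(\langle z\rangle^{-4})$,
\begin{equation}
\Box\log|f_j|^2\ge-C\langle z\rangle^{-4},
\end{equation}
with $C$ independent of $j$. Hence $\log|f_j|^2+C|z|^{-2}$ is subharmonic on $1\le|z|\le r_j$. On the outer circle $|f_j|^2=2N$. With $\mu_j=\max_{|z|\le1}|f_j|\ge1$, the maximum principle gives
\begin{equation}
|f_j|^2\le2Ne^{C}\mu_j^2\qquad\text{on }|z|\le r_j.
\end{equation}
A subsequence of $f_j/\mu_j$ therefore converges to a bounded holomorphic map between the background and the limiting vortex. This map intertwines the Higgs fields, and its maximum on the unit disc is $1$.

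A bounded map does not increase orders. So we have a nonzero morphism, in one direction or the other, between the given pair and the pair of the limit. The latter is a direct sum of stable pairs, one for each irreducible summand of the limit. By (II), one of them is isomorphic to the given pair. It has rank $N$, so it is the only summand. We conclude:

\medskip\noindent(IV) \textit{Gauge classes of irreducible vortices correspond one-to-one to isomorphism classes of stable pairs.}\medskip

Statements (III) and (IV) identify the irreducible vortices other than the vacuum with the irreducible $Z$ obeying $0\le P\le1$. Vortices and matrices both decompose uniquely into irreducibles. The condition $0\le P\le1$ holds block by block, and $k$ and $\nu$ are additive. A vortex of rank $N$ is thus given by a matrix with $\nu(Z)\le N$, together with $N-\nu(Z)$ vacua. This proves the correspondence and (c). Property (a) is the definition of $V$ and $Z$, and (b) follows from (\ref{wilson}) and (III). The proof of the Theorem is complete.

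\section{Wilson loops, moduli and uniqueness}

In this section, we apply the correspondence. We start from an example, and then determine the possible Wilson loops, the number of moduli, and the solutions with a given moduli matrix.

Let $t=\frac12$ and $k=2$. Up to unitary conjugation,
\begin{equation}
Z=\begin{pmatrix}z_1&c\\0&z_2\end{pmatrix},\quad c\ge0,\qquad\kappa\equiv\|[Z,Z^\dagger]\|=c\sqrt{c^2+|z_1-z_2|^2}.
\end{equation}
We have $\nu=2$ for $\kappa<\frac12$ and $\nu=1$ for $\kappa=\frac12$. For every $N\ge2$, the two-instanton solutions are therefore labelled by the unordered positions and by $\kappa\in[0,\frac12]$. The Wilson loop has the eigenvalues $-e^{\pm2\pi i\kappa}$ and $N-2$ eigenvalues $1$. At $\kappa=0$ we have two Abelian vortices in different diagonal entries, and at $\kappa=\frac12$ an embedded Abelian two-vortex. All the solutions in between are irreducible, so none of them is a diagonal solution of the kind given in refs.~\cite{OSIK,MS}.

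For general $t$ and $k$, let $q(z)$ be any monic polynomial of degree $k$, and let $Z$ be multiplication by $z$ on $V=\C[z]/(q)$. Choose numbers $1\ge p_1\ge\dots\ge p_k\ge0$, not all equal, with sum $tk$, and put
\begin{equation}
V_s=\operatorname{span}\{z^{j-1}:p_j\ge-s\}.\label{family}
\end{equation}
An invariant subspace $V'$ of dimension $m$ consists of the multiples of a divisor of $q$ of degree $k-m$. It meets the polynomials of degree less than $j$ in dimension $\max(0,j-k+m)$. Hence $\wt(V')=p_{k-m+1}+\dots+p_k$, which is less than $tm$ for $0<m<k$. So (\ref{family}) is stable. It defines an irreducible vortex located at the zeros of $q$, for which $P$ has the eigenvalues $p_j$. If $n$ of the $p_j$ lie in $(0,1)$, its rank is $\max(n,1)$ by (\ref{extend}).

This determines the Wilson loops. Let $W\in U(N)$ have the eigenvalues $e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_n}$ with $0<\alpha_j<1$, and $N-n$ eigenvalues $1$. \textit{Then $W$ occurs for a vortex of rank $N$ and vortex number $k$ if and only if}
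\begin{equation}
tk-\sum_{j=1}^n\alpha_j\in\{0,1,\dots,k-n\},\label{hol}
\end{equation}
\textit{and in that case it occurs for all positions of the vortices.} The condition is necessary by (b), because $\Tr P=tk$ and the other $k-n$ eigenvalues of $P$ are $0$ or $1$. It is sufficient by (\ref{family}), or by taking $Z$ diagonal if all the $p_j$ equal $t$.

Next, \textit{irreducible vortices with $k\ge1$ exist if and only if $N\le k$, and their ADHM data modulo $U(k)$ form a set of real dimension}
\begin{equation}
2Nk-N^2+1.\label{dim}
\end{equation}
Necessity follows from $\nu\le k$. For $N=1$, the stable pairs are $H_0=q$, $a_1=tk$, which have $2k$ parameters. For $2\le N\le k$, let $l=\min(k-N,\lceil tk\rceil-1)$, so that $0<tk-l<N$. In (\ref{family}) we take $l$ of the $p_j$ equal to $1$, $N$ distinct ones in $(0,1)$ with sum $tk-l$, and the rest zero. There is a continuum of such choices.

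To count the parameters, we use the bijection (I). It is semialgebraic, so it preserves dimension. Let $k_1$ and $k_0$ be the multiplicities of the eigenvalues $1$ and $0$ of $P$, and let $n=k-k_1-k_0$. The flag has at most $k_1k_0+n(k-n)+n(n-1)/2$ complex parameters. The eigenvalues add at most $\max(n-1,0)$ real ones. The condition $\nu=N$ says that the map $V_{-1}\to V/V_{0-}$ induced by $Z$ has rank $r=N-n$, which has complex codimension $(k_1-r)(k_0-r)$. The group $PGL(k,\C)$ acts freely on stable flagged operators, by the uniqueness argument for (I). The real dimension is therefore at most
\[
2Nk-N^2+1-r^2\quad(n\ge1),\qquad 2N(k-N)+2\quad(n=0).
\]
Neither exceeds (\ref{dim}). The bound is attained for $r=0$ and distinct eigenvalues in $(0,1)$, since stability is an open condition and holds for the example just given.

Finally, we consider the conjecture of Manton and Sakai \cite{MS} on the plane. Let $H_0$ be a polynomial matrix with $\det H_0\not\equiv0$, and let $\diag(d_1,\dots,d_N)$ be its Smith normal form, with $d_j$ dividing $d_{j+1}$. \textit{The master equations (\ref{master}) always have a finite-energy solution. The resulting vortex is unique up to gauge if and only if}
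\begin{equation}
\deg d_N-\deg d_1\le1,\label{unique}
\end{equation}
\textit{and otherwise there is a continuum of inequivalent solutions.}

To prove this, note that the $d_j$ do not depend on the holomorphic frames. A vortex can therefore be written with the moduli matrix $H_0$ exactly when it has the same $d_j$. The sum of the rank one vortices with moduli matrices $d_j$ is one such solution. Replacing $(H_0,a_j)$ by $(d_1H_0,\,a_j+t\deg d_1)$ does not change $\chi$ on saturated submodules. By (IV), we may thus divide $H_0$ by $d_1$ and assume $d_1=1$. The minimal polynomial of $Z$ is then $d_N$. If $\deg d_N\le1$, either $k=0$ or $Z$ is a fixed scalar matrix, and the vortex is unique. If $\deg d_N\ge2$, we replace the two summands belonging to $d_1$ and $d_N$ by an irreducible rank two vortex (\ref{family}) with $q=d_N$. Its Smith normal form is $\diag(1,d_N)$, and its Wilson loop takes a continuum of values.

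\section{Summary and Discussion}

We have classified all finite-energy instantons in $R^2\times Z_2$ space, and more generally all finite-energy BPS vortices of the $U(N)\times U(N)$ model with arbitrary couplings. The data are a single matrix $Z$, subject to the algebraic conditions (\ref{adhm}). This gives the ADHM description of the moduli sought in ref.~\cite{OSIK}, and no differential equation enters the conditions. On the plane, the existence part of the conjecture of ref.~\cite{MS} holds for every polynomial moduli matrix with $\det H_0\not\equiv0$, while the uniqueness part holds only under (\ref{unique}).

We can compare these data with those of the $U(N)$ model. If $P$ has no eigenvalue $1$, which is automatic for $tk<1$, then (\ref{adhm}) says that $P=\Psi\Psi^\dagger$ for some $k\times N$ matrix $\Psi$. We recover the equation $[Z,Z^\dagger]+\Psi\Psi^\dagger=t$ of Hanany and Tong \cite{HT}, now taken modulo the flavour group as well. The bound $P\le1$, and the rank condition where it is saturated, are the new effects of the second gauge field. Also, the Wilson loop is in general not central. So the $SU(N)$ parts of the gauge fields cannot in general be removed at infinity, as was done in section 5 of ref.~\cite{OSIK}.

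The correspondence does not give the fields in closed form. The moduli matrix and its exponents follow from $Z$ by linear algebra, but the profiles are obtained as the limit constructed in section 5. Moreover, we have established a bijection of sets, and have not compared topologies or metrics on its two sides. It would be interesting to make this comparison, and to extend the conditions (\ref{adhm}) to discrete spaces with more than two points.

\end{document}
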